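# Optimal integrability conditions for reflected BSDEs and BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Essaky and Hassani proved existence for scalar BSDEs, with or without reflection, whose generator has general growth in $y$ and stochastic quadratic growth in $z$. We remove their monotonicity hypothesis, weaken their integrability condition, and prove companion theorems for subquadratic and at most linear growth. For the basic constant-coefficient generators the new conditions are optimal. For example, the BSDE with generator $\beta|y|+R|z|+\frac\gamma2|z|^2$ has a nonnegative solution for every terminal value $\xi\ge0$ with a given law if and only if $\mathbb E[\xi^{R^2/(2\beta)}\exp(\gamma e^{\beta T}\xi)]<\infty$. We obtain such an equivalence for every nonnegative continuous generator $h(|z|)$ of at most linear growth. For nondecreasing $h$, integrability of $\xi$ suffices exactly when $\int_1^\infty h(r)^2r^{-3}dr<\infty$.

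## 1. Setting and known results

Let $T<\infty$ and let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. All processes are progressively measurable. Let $A$ be continuous and nondecreasing, $L$ continuous, and $\xi\ge L_T$ be $\mathcal F_T$-measurable. Let $f(t,\omega,y,z)$ and $g(t,\omega,y)$ be continuous in $(y,z)$. The reflected BSDE is
$$
\begin{gathered}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s)dA_s+K_T-K_t-\int_t^TZ_sdB_s,\\
Y\ge L,\qquad \int_0^T(Y-L)\,dK=0 .
\end{gathered}\tag{1}
$$
Here $Y$ is continuous, $K$ is continuous and nondecreasing, and $\int_0^T|Z|^2dt<\infty$ a.s. "The BSDE" means (1) without $L$ and $K$. Put $\Lambda=\xi\vee\sup_tL_t\vee0$. We assume the following local bound throughout.

**(Q)** For each continuous process $X\ge 0$ there are processes $\bar a,\bar b$ with $\int_0^T(\bar a\,dt+\bar b\,dA)<\infty$ a.s., and a continuous process $\bar c$, such that $|f|\le\bar a_t+\bar c_t|z|^2$ and $|g|\le\bar b_t$ for $|y|\le X_t$.

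As in [EH], these bounds are used only between the barrier and the upper bound constructed in the proof. For a process $R\ge0$ and a random variable $\zeta\ge0$, write
$$\mathcal E^R[\zeta]=\sup\Big\{\mathbb E\big[\zeta\, e^{\int_0^T\pi dB-\frac12\int_0^T|\pi|^2dt}\big]:\ |\pi|\le R,\ \textstyle\int_0^T|\pi|^2dt\text{ bounded}\Big\}.$$

**Quadratic growth.** Essaky and Hassani [EH] assume, for $y\ge D\ge 0$,
$$f(t,y,z)\le\alpha_t\phi(y)+\tfrac12C_t\psi(y)|z|^2+R_t|z|,\qquad g(t,y)\le\tilde\alpha_t\phi(y).\tag{2}$$
Here $\phi>0$ is $C^1$, $\psi\ge0$ is continuous, and $C\ge0$ is a continuous nondecreasing process. The processes $\alpha,\tilde\alpha,R$ are nonnegative, and $\int_0^TR^2dt$ and $\eta_t=\int_0^t(\alpha\,ds+\tilde\alpha\,dA)$ are finite. Let $\Theta_a(y)\in[D,\infty]$ be the flow of $\dot x=\phi(x)$ started at $y$.

Their main result is Theorems 4.1, 4.2 and 6.1, expressed in terms of the data in Corollary 6.2. It gives a solution if
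$$\phi'+C_t\phi\psi\ \text{ is nondecreasing in }y,\quad\text{and}\quad\mathcal E^R\Big[\int_D^{\Theta_{\eta_T}(\Lambda\vee D)}e^{C_T\int_D^y\psi}\,dy\Big]<\infty.\tag{3}$$
Bahlali [Ba] uses a condition of the same form. For the generator $\beta|y|+R|z|+\frac\gamma2|z|^2$ with $R>0$, the theorem of Briand and Hu [BH] requires an exponential moment of order larger than $\gamma e^{\beta T}$.

**Subquadratic growth.** For growth $|z|^p$ with $1<p<2$ and $q=p/(p-1)$, Fan and Hu [FH2] require $\mathbb E\exp(\mu|\xi|^{2/q})<\infty$ for some $\mu$ strictly above a constant $\mu_0$. Ji and Fan [JF] treat unbounded random coefficients.

**At most linear growth.** For $\gamma|z|$, the moment $\mathbb E[|\xi|\exp(\mu\sqrt{2\ln(1+|\xi|)})]$ suffices if $\mu\ge\gamma\sqrt T$ and does not if $\mu<\gamma\sqrt T$ [HT, FH1]. For $\gamma|z|(\ln(e+|z|))^{-\lambda}$, Fan, Hu and Tang show that $L^1$ suffices if $\lambda>\frac12$, with iterated-logarithmic refinements, and give sufficient conditions for $\lambda\le\frac12$ [FHT1, FHT2].

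## 2. New results

Theorems 1–3 are stated for (1). Each also yields a solution of the BSDE. For this, drop $L$, replace $\xi$ by $|\xi|$ in the integrability condition, and assume the growth bound also for $\check f=-f(t,-y,-z)$ and $\check g=-g(t,-y)$.

### Quadratic growth

In the setting of (2), fix a constant $c_0>0$ and put
$$\varphi(y,c)=\max_{[D,y]}(\phi'+c\phi\psi),\qquad F(x,c)=\int_D^x\exp\Big(\int_D^y\frac{\varphi(r,c)-\phi'(r)}{\phi(r)}dr\Big)dy,$$
$$U_t(y)=1+c_0F(\Theta_{\eta_t}(y),C_t).$$
Primes denote derivatives in the space variable. Let $\theta\ge0$ be a continuous nondecreasing process such that, wherever $U$ is finite,
$$U_t''/U_t'\ \ge\ C_t\psi+\theta_t\,U_t'/U_t.\tag{4}$$
We show in Section 4 that $\theta=0$ always qualifies. Choose any process $S$ with $0\le S\le R$. Put $V_t=\int_0^tS^2ds$ and
$$w_t(\ell)=\frac{V_t}2+\sqrt{V_t}+\inf_{\epsilon>0}\Big\{\epsilon(1+\ell)+\frac12\int_0^t\frac{dV_s}{\epsilon+\theta_s}\Big\},\qquad\ell\ge0.\tag{5}$$

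**Theorem 1.** *Assume (2). If $\bar\Lambda=U_T(\Lambda\vee D)$ is finite and*
$$\mathcal E^{R-S}\big[\bar\Lambda\exp w_T(\ln\bar\Lambda)\big]<\infty,$$
*then (1) has a solution.*

No monotonicity of $\phi'+C\phi\psi$ is assumed. When it holds, the choice $S=0$ gives exactly the criterion (3). The choice $S=R$ gives an ordinary moment condition, in which $\epsilon$ is optimized separately for each $\omega$. The process $\theta$ measures a convexity term that [EH] discards.

**Corollary 1.** *Let $g=0$ and $f\le a+\beta y+R|z|+\frac\gamma2|z|^2$ for $y\ge1$, with constants $a\ge 0$ and $\beta,R,\gamma>0$. Put $\kappa=R^2/(2\beta)$. If $\mathbb E[\Lambda^{\kappa}\exp(\gamma e^{\beta T}\Lambda)]<\infty$, then (1) has a solution.*

The improvement is strict. Take $L=0$ and
$$\gamma e^{\beta T}\xi=\big((B_T^1)^2/(2T)-(2\kappa+2)\ln(1+|B_T^1|)\big)^+.$$
Corollary 1 applies. But $\mathbb E\exp(RB^1_T+\gamma e^{\beta T}\xi)=\infty$, so the conditions of [EH], [Ba] and [BH] fail for these coefficients.

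### Subquadratic and at most linear growth

Below, $a,\tilde a\ge0$ are processes such that $\iota_t=\int_0^t(a\,ds+\tilde a\,dA)$ is finite.

**Theorem 2.** *Let $1<p<2$ and $q=p/(p-1)$. Assume, for $y\ge0$,*
$$f\le a_t+\alpha_ty+\tfrac1p\gamma_t|z|^p,\qquad g\le\tilde a_t+\tilde\alpha_ty,$$
*where $\gamma\ge 0$, and $\alpha,\tilde\alpha$ are pathwise integrable and of either sign. Suppose that*
$$N_t=\Big(\frac1q\int_0^t\big(\gamma_se^{-(p-1)\eta_s}\big)^{\frac2{2-p}}ds\Big)^{\frac{q-2}2}$$
*is finite. Put $\bar\Lambda=\big(e^{\eta_T}\xi\vee\sup_te^{\eta_t}L_t\vee0\big)+\int_0^Te^{\eta}d\iota$. Then (1) has a solution if*
$$\mathbb E\Big[\bar\Lambda\,(1+N_T\bar\Lambda)^{1-4/q}\exp\Big(\frac q2(N_T\bar\Lambda)^{2/q}\Big)\Big]<\infty.\tag{6}$$

In this notation, [JF, Theorem 2.4] requires an exponential moment whose exponent exceeds both $\bar\Lambda^{2/q}$ and $q(N_T\bar\Lambda)^{2/q}$. It also requires all exponential moments of $N_T^{2/q}$. On a finite horizon, Theorem 2 halves the exponent and removes the second requirement. For $\eta=0$, the formal limit $p\to2$ of (6) is the condition $\mathbb E[(e^{C\bar\Lambda}-1)/C]<\infty$ of [EH], with $C=\sup_t\gamma_t$.

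Next let $h:[0,\infty)\to[0,\infty)$ be any continuous function with $h(r)\le\gamma r$ for $r\ge1$, where $\gamma>0$ is a constant. Define
$$k(v)=\sup_{r\ge1}\frac{2(h(r)-v)^+}{r^2},\qquad J(y)=\int_0^yk(v)dv,\qquad\Upsilon_h(y)=y\,e^{2\sqrt{TJ(y)}}.$$

**Theorem 3.** *Assume $f\le a_t+\alpha_ty+h(|z|)$ and $g\le\tilde a_t+\tilde\alpha_ty$ for $y\ge0$, with $\alpha,\tilde\alpha\ge0$ and $\eta_T$ bounded. If $\mathbb E\,\Upsilon_h(\Lambda+\iota_T)<\infty$, then (1) has a solution.*

### Optimality

Let $g=0$ and consider three generators with constant coefficients.

- **(a)** $f=\beta|y|+R|z|+\frac\gamma2|z|^2$ with $\beta,R,\gamma>0$, and $\Upsilon(y)=(1+y)^{\kappa}\exp(\gamma e^{\beta T}y)$.
- **(b)** $f=h(|z|)$ with $h$ as above, and $\Upsilon=\Upsilon_h$.
- **(c)** $f=\beta|y|+\frac\gamma p|z|^p$ with $\beta\ge0$, $\gamma>0$, $1<p<2$, and $\Upsilon(y)=(1+y)^{2-4/q}\exp(\mu_*y^{2/q})$, where $\mu_*=\frac q2(N_Te^{\beta T})^{2/q}$.

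**Theorem 4.** *In cases (a) and (b), the following are equivalent for a probability law $\mu$ on $[0,\infty)$.*

1. *$\int\Upsilon\,d\mu<\infty$.*
2. *For every $\xi$ with law $\mu$, the BSDE has a nonnegative solution.*
3. *For every $\xi$ with law $\mu$, equation (1) with $L=0$ has a solution.*

*In case (c), statement 1 implies statements 2 and 3. Moreover, for every continuous $\tilde\Upsilon\ge0$ with $\tilde\Upsilon=o(\Upsilon)$ at infinity, there is $\xi\ge0$ with $\mathbb E\tilde\Upsilon(\xi)<\infty$ for which neither equation has a nonnegative solution.*

For these data, any solution that is bounded below or of class (D) is a supermartingale, hence nonnegative. Case (c) therefore shows that $\mu_0\ge\mu_*$ in [FH2], so (6) is strictly weaker than the condition there.

**Corollary 2.** *(i) If $h$ is nondecreasing, the BSDE (b) has a nonnegative solution for every integrable $\xi\ge0$ if and only if $\int_1^\infty h(r)^2r^{-3}dr<\infty$.*

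*(ii) For $h(r)=\gamma r(\ln(e+r))^{-\lambda}$, the threshold $\Upsilon_h(y)$ is comparable at infinity to*
$$y\exp\Big(\gamma\sqrt{\tfrac{2T}{1-2\lambda}}\,(\ln y)^{\frac12-\lambda}\Big)\quad(0<\lambda<\tfrac12),\qquad y\exp\big(\gamma\sqrt{2T\ln\ln y}\big)\quad(\lambda=\tfrac12).$$

The existence proofs use the domination principle of [EH] and the test function method, formulated in general in [FHT1]. To my knowledge, the optimal test functions and the matching counterexamples constructed here are new, apart from the known case $h(r)=\gamma r$. Optimality is claimed for the models (a)–(c), not for every pair $\phi,\psi$. Uniqueness is not addressed.

## 3. Tools

We use two results from [EH].

**(F1)** ([EH, Theorem 3.1], based on [EH2].) Let $X\ge L$ be continuous, with $X_T\ge\xi$ and $dX\le-\rho\,dt-\tilde\rho\,dA+\chi\,dB$, where $\rho,\tilde\rho\ge0$. Under (Q), the equation with the two barriers $L$ and $X$ has a solution. Its downward reflection term satisfies
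$$dK^-\le(f(t,X,\chi)-\rho)^+dt+(g(t,X)-\tilde\rho)^+dA.$$
The symmetric bound holds for the upward term if $-L$ has a decomposition of the same type.

**(F2)** ([EH, Proposition 6.1].) If $M_T\ge0$ and $\mathcal E^R[M_T]<\infty$, there is a continuous $M\ge0$ with this terminal value and $dM=-R|\zeta|dt+\zeta dB$. In particular, $M$ is a supermartingale.

An inequality between differentials means that the difference is continuous and nondecreasing. Call a continuous process $X\ge L\vee0$ a *majorant* if $X_T\ge\xi$ and
$$dX\le-f^+(t,X,\chi)dt-g^+(t,X)dA+\chi\,dB.$$
By (F1), a majorant yields a solution of (1), because $K^-=0$. Likewise, nonnegative majorants $X$ for $(\xi,f,g)$ and $\check X$ for $(-\xi,\check f,\check g)$ yield a solution of the BSDE between $-\check X$ and $X$. **It therefore suffices to construct majorants.**

Let $I$ be $[D,\infty)$ or $(0,\infty)$. A *test field* is an adapted, jointly continuous map $\Psi:[0,T]\times I\to(0,\infty]$ with the following properties.

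- Each $\Psi_t$ is finite on a nonempty initial interval of $I$ and tends to $\infty$ at its right end.
- On $\{\Psi<\infty\}$, the derivatives $\Psi'>0$ and $\Psi''$ are jointly continuous.
- There are *rates* $v_t(y),\tilde v_t(y)\ge0$, continuous in $y$, such that for $s<t$ and $\Psi_t(y)<\infty$,
$$\Psi_t(y)-\Psi_s(y)\ge\int_s^t\Psi_r'(y)\big(v_r(y)dr+\tilde v_r(y)dA_r\big).\tag{7}$$

**Lemma 1.** *Let $M$ be a continuous real process with $M_t\in\Psi_t(I)$ and $dM\le-\rho\,dt+\zeta dB$. Put $X_t=\Psi_t^{-1}(M_t)$ and $\chi=\zeta/\Psi'(X)$. Then, with all fields evaluated at $X$,*
$$dX\le-\Big(\frac\rho{\Psi'}+v+\frac{\Psi''}{2\Psi'}|\chi|^2\Big)dt-\tilde v\,dA+\chi\,dB.$$

*Proof.* Let $G_t=\Psi_t^{-1}$. The functions $G$, $G'=1/\Psi'(G)$ and $G''=-\Psi''(G)/\Psi'(G)^3$ are jointly continuous. For $s\le t$, the domain of $G_s$ is an interval containing that of $G_t$. Along partitions of a time interval with mesh tending to zero, write
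$$X_{t_{i+1}}-X_{t_i}=\big[G_{t_i}(M_{t_{i+1}})-G_{t_i}(M_{t_i})\big]-d_i,\qquad d_i=G_{t_i}(M_{t_{i+1}})-X_{t_{i+1}}.$$
As in the proof of Itô's formula, the sum of the brackets converges in probability to $\int G'dM+\frac12\int G''|\zeta|^2dt$. By the mean value theorem,
$$d_i=(\Psi_{t_{i+1}}-\Psi_{t_i})(X_{t_{i+1}})\big/\Psi'_{t_i}(x_i),\qquad \max_i|x_i-X_{t_{i+1}}|\to0.$$
Now (7) and Fatou's lemma give $\liminf\sum d_i\ge\int(v(X)dt+\tilde v(X)dA)$. This holds on every time interval, which proves the claim. ∎

## 4. Proof of Theorem 1

**Step 1: the field $U$.** Write $x=\Theta_{\eta_t}(y)$. Since $\partial_y\Theta_a=\phi(\Theta_a)/\phi(y)$,
$$U_t'(y)=c_0\frac{\phi(D)}{\phi(y)}\exp\int_D^x\frac{\varphi(r,C_t)}{\phi(r)}dr,\qquad\frac{U_t''}{U_t'}=\frac{\varphi(x,C_t)-\phi'(y)}{\phi(y)}\ge C_t\psi(y).$$
So (4) holds with $\theta=0$. Also $F(x,c)\ge x-D$, $F$ is nondecreasing in $c$, and $\partial_a\Theta_a=\phi(y)\partial_y\Theta_a$. As $C$ is nondecreasing, $U$ is a test field on $[D,\infty)$ with rates $(\alpha\phi,\tilde\alpha\phi)$.

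**Step 2: the minimizer in (5).** Put $I_n(t,\epsilon)=\int_0^t(\epsilon+\theta_s)^{-n}dV_s$. The expression in braces in (5) is convex in $\epsilon$, with derivative $1+\ell-I_2/2$. Extend it to $\epsilon=0$ by monotone convergence. Its minimum $m_t(\ell)$ is attained only at
$$\varepsilon_t(\ell)=\inf\{\epsilon>0:I_2(t,\epsilon)\le2(1+\ell)\}.$$
For $\epsilon>0$, the conditions $\varepsilon_t(\ell)\gtrless\epsilon$ are equivalent to $I_2(t,\epsilon)\gtrless2(1+\ell)$. Hence $\varepsilon$ is jointly continuous, and $\partial_\ell w=\varepsilon$ by the envelope theorem.

Let $s<t$. Testing $m_s$ with $\varepsilon_t$, and $m_t$ with $\varepsilon_s+\epsilon$ for the best $\epsilon$, gives
$$\frac12\int_s^t\frac{dV_r}{\varepsilon_t+\theta_r}\le m_t-m_s\le\sqrt{2(1+\ell)(V_t-V_s)}.$$
Thus $w$ is jointly continuous. Summing the left inequality over fine partitions and applying Fatou's lemma gives
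$$dw_t(\ell)\ge j_t(\ell)\,dV_t,\qquad j_t=\frac12+\frac1{2\sqrt{V_t}}+\frac1{2(\varepsilon_t+\theta_t)}.\tag{8}$$

Fix $t$ with $V_t>0$. Since $\theta$ is nondecreasing, at $\epsilon=\varepsilon_t(\ell)$ we have
$$2(1+\ell)\ge I_2\ge\frac{V_t}{(\varepsilon_t+\theta_t)^2},\qquad I_3\ge\frac{I_2}{\varepsilon_t+\theta_t}.$$
In particular $\varepsilon_t+\theta_t>0$. The function $\varepsilon_t(\cdot)$ is nonincreasing. Where it is positive, $I_2=2(1+\ell)$, so it is $C^1$ with $\partial_\ell\varepsilon_t=-1/I_3$. It is therefore absolutely continuous, and on that set
$$\frac{-\partial_\ell\varepsilon_t}{(\varepsilon_t+\theta_t)^2}\le\frac1{(\varepsilon_t+\theta_t)I_2}\le\frac1{\sqrt{V_tI_2}}\le\frac1{\sqrt{V_t}}.\tag{9}$$
Elsewhere the left side vanishes a.e.

**Step 3: a second test field.** For $u\ge1$ put
$$\Xi_t(u)=\int_0^ue^{w_t(\ln^+r)}dr,\qquad\hat v_t(u)=\frac u{2(\varepsilon_t(\ln u)+\theta_t)},$$
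with $\hat v_t=0$ if $V_t=0$. Then $\Xi''/\Xi'=\varepsilon/u$ and $\Xi_t(u)\le ue^{w_t(\ln u)}$. If $V_t>0$, then (9) gives, for a.e. $u$,
$$\partial_u(\hat ve^w)=\Big(\frac{1+\varepsilon}{2(\varepsilon+\theta)}-\frac{\partial_\ell\varepsilon}{2(\varepsilon+\theta)^2}\Big)e^w\le je^w.$$
Also $\hat v_t(1)\le j_t(0)$. Consequently
$$\hat v_t(u)\Xi_t'(u)\le\int_0^u(j_te^{w_t})(\ln^+r)\,dr.$$
By (8), $\Xi$ is a test field on $[1,\infty)$ with rates $(S^2\hat v,0)$.

**Step 4: the majorant.** Take $M$ from (F2), with coefficient $R-S$ and $M_T=\bar\Lambda e^{w_T(\ln\bar\Lambda)}\ge\Xi_T(\bar\Lambda)$. Test fields are nondecreasing in both variables, so
$$M_t\ge\mathbb E[M_T|\mathcal F_t]\ge\Xi_t(U_t(L_t\vee D)).$$
We may thus define $W=\Xi^{-1}(M)$ and $X=U^{-1}(W)$. They satisfy $X\ge L\vee D$ and $X_T\ge\xi$.

Let $\zeta_1$ be the integrand of the martingale part of $W$. We have $S_t=0$ for a.e. $t$ with $V_t=0$. So the arithmetic–geometric mean inequality gives, a.e.,
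$$S^2\hat v(W)+\frac{\varepsilon+\theta}{2W}|\zeta_1|^2\ge S|\zeta_1|.$$
Lemma 1 applied to $\Xi$ now yields
$$dW\le-\Big(R|\zeta_1|-\frac\theta{2W}|\zeta_1|^2\Big)dt+\zeta_1dB.$$
Apply Lemma 1 to $U$ and use (4):
$$dX\le-\big(R|\chi|+\alpha\phi(X)+\tfrac12C\psi(X)|\chi|^2\big)dt-\tilde\alpha\phi(X)dA+\chi\,dB.$$
By (2), $X$ is a majorant. ∎

**Proof of Corollary 1.** Take $D=1$, $\phi(y)=a+\beta y$, $\eta_t=t$, $\psi=1$, $C=c_0=\gamma$ and $S=R$. Then $U_t(y)=\exp(\gamma(\Theta_t(y)-1))$, where $\Theta_t$ is affine with slope $e^{\beta t}$. So (4) holds with $\theta_t=1-e^{-\beta t}$. Moreover,
$$\int_0^T\frac{dt}{\epsilon+\theta_t}=\frac1{\beta(1+\epsilon)}\ln\frac{(1+\epsilon)e^{\beta T}-1}\epsilon.$$
The choice $\epsilon=1/(1+\ell)$ gives $w_T(\ell)\le\kappa\ln(1+\ell)+\mathrm{const}$. ∎

## 5. Proof of Theorem 2

Put $m=1-2/q=(2-p)/p\in(0,1)$.

**Lemma 2.** *There is $\Phi\in C^1[0,\infty)\cap C^\infty(0,\infty)$, with $\Phi(0)=0$ and $\Phi'(0)=1$, such that $H(s)=s-\Phi(s)/\Phi'(s)$ satisfies*
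$$0<H(s)<s,\qquad\Phi''/\Phi'=H^{-m},\qquad\lim_{s\to0}sH(s)^{-m}=0.$$
*Moreover, $\Phi(s)\asymp s(1+s)^{2m-1}\exp\big(s^{1-m}/(1-m)\big)$ on $(0,\infty)$.*

*Proof.* By Peano's theorem, the equation $E'=(1+m)\big(s-(E^+)^{1/(1+m)}\big)$ with $E(0)=0$ has a global solution. It satisfies $E\le(1+m)s^2/2$, and hence $E\sim(1+m)s^2/2$ at $0$.

Put $H=E^{1/(1+m)}$ and $n=s-H$. Near $0$ we have $H\asymp s^{2/(1+m)}$, $n>0$ and $H'=nH^{-m}$. At a first zero of $n$ we would have $n'=1$, which is impossible. So $n>0$ and $H'>0$ on $(0,\infty)$.

The function $H^{-m}$ is integrable at $0$. Set $\Phi=n\exp\int_0^sH^{-m}$. Then $\Phi'=\exp\int_0^sH^{-m}$, which proves the first assertions.

For the asymptotics, $\rho=H'$ satisfies $\rho(0+)=0$ and $\rho'=(1-\rho)H^{-m}-m\rho^2/H$. Hence $0<\rho<1$. It follows that $n'>0$ and $n<s^m$, so $H=s+O(s^m)$. Rewrite the equation for $\rho$ as
$$H^{-m}=H'H^{-m}+mH'/H+\rho'-m\rho\,n'/H.$$
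Integration by parts shows that $\int_1^\infty n'/H<\infty$. Therefore, as $s\to\infty$,
$$\ln\Phi'=\frac{H^{1-m}}{1-m}+m\ln H+O(1)=\frac{s^{1-m}}{1-m}+m\ln s+O(1).$$
One more integration gives the estimate for $\Phi$. ∎

Replacing $Y$ by $e^\eta Y$ preserves (Q) and reduces Theorem 2 to the case $\alpha=\tilde\alpha=0$. Put $\nu_t=\frac1q\int_0^t\gamma^{2/(2-p)}ds$, so that $N=\nu^{mq/2}$ and $N^{1/m}=\nu N$. Define
$$\Psi_t(y)=\Phi(N_ty)/N_t,\qquad\text{with }\Psi_t(y)=y\text{ if }N_t=0.$$
By Lemma 2, $\Psi,\Psi',\Psi''$ are jointly continuous for $y>0$. Where $\nu_t>0$,
$$\frac{\Psi''}{\Psi'}=NH(Ny)^{-m},\qquad v:=\frac{\partial_t\Psi}{\Psi'}=\frac{mq}2\,\frac{\dot\nu\,H(Ny)}{\nu N}=\frac m2\,\gamma^{\frac2{2-p}}\Big(\frac{\Psi''}{\Psi'}\Big)^{-1/m}.$$
The last expression equals
$$v=\max_{r\ge0}\Big(\frac\gamma pr^p-\frac{\Psi''}{2\Psi'}r^2\Big),\quad\text{attained at }r=\Big(\frac{\gamma\Psi'}{\Psi''}\Big)^{\frac1{2-p}}.\tag{10}$$
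Where $\nu_t=0$ put $v=0$; there $\gamma_t=0$ a.e. Thus $\Psi$ is a test field on $(0,\infty)$ with rates $(v,0)$.

By (6) and Lemma 2, $M_t=1+\mathbb E[\Psi_T(\bar\Lambda)|\mathcal F_t]$ is a continuous martingale, and $M_t>\Psi_t(L_t^++\iota_t)$. By Lemma 1 and (10), $X=\Psi^{-1}(M)-\iota$ is a majorant. ∎

## 6. Proof of Theorem 3

The function $k$ is convex, nonincreasing and Lipschitz. With $h_1=\max_{[0,1]}h$, we have
$$h(r)\le h_1+v+\tfrac12k(v)r^2,\qquad vk(v)\le\gamma^2/2,\qquad v^2|k'(v)|\le2vk(v/2)\le2\gamma^2.\tag{11}$$
The last bound holds a.e., by convexity. In particular,
$$J(\lambda y)\le J(y)+\tfrac{\gamma^2}2\ln^+\lambda.$$

Put $H(v)=2\gamma^2+J(v)-vk(v)$. Then $H\ge2\gamma^2$ and $0\le vH'\le2\gamma^2$. So $v/\sqrt{H(v)}$ is an increasing, locally bi-Lipschitz bijection of $[0,\infty)$. For $t>0$ define
$$w(t,y)=\min_{\lambda>0}\Big\{\lambda t+\frac{2\gamma^2+J(\lambda y)}\lambda\Big\}.$$
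The derivative in $\lambda$ is $t-H(\lambda y)/\lambda^2$. The unique minimizer $\lambda$, and $v=\lambda y$, are therefore determined by
$$v/\sqrt{H(v)}=y/\sqrt t,\qquad\lambda=\sqrt{H(v)/t}\ge\gamma\sqrt{2/t}.$$
By the envelope theorem, $\partial_tw=\lambda$ and $\partial_yw=k(v)$. Differentiating the first relation gives, a.e.,
$$\partial_yv=\frac\lambda{1-vH'/(2H)}\le\lambda\Big(1+\frac{vH'}H\Big)\le\lambda+\gamma\sqrt{2/t}.$$
Also $y\,\partial_yw=vk(v)/\lambda\le\gamma\sqrt t$. With $c=1+\gamma\sqrt T$, we obtain
$$\partial_y(ve^w)\le\Big(\partial_tw+\gamma\sqrt{2/t}+\frac{\gamma^2}2\Big)e^w,\qquad\partial_y(ye^w)\le ce^w.\tag{12}$$
Testing the minimum with $\lambda_*=\sqrt{(2\gamma^2+J(y))/t}$ gives
$$0\le w(t,y)\le2\sqrt{t(2\gamma^2+J(y))}+\frac{\gamma^2\ln^+\lambda_*}{2\lambda_*}.\tag{13}$$

Set $w(0,\cdot)=0$ and
$$\Psi_t(y)=\exp\Big(c\eta_t+\frac{\gamma^2t}2+2\gamma\sqrt{2t}\Big)\int_0^ye^{w(t,r)}dr.$$
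By (13) and the bound on $y\,\partial_yw$, this field and its two space derivatives are continuous up to $t=0$ for $y>0$. Integrating (12) from $y=0$ shows that it is a test field with rates $(v+\alpha y,\ \tilde\alpha y)$. It satisfies $\Psi''/\Psi'=k(v)$, and $\Psi_T\le\mathrm{const}\cdot\Upsilon_h$ by (13).

Since $\Upsilon_h(y+h_1T)\le\mathrm{const}\cdot(1+\Upsilon_h(y))$, the martingale
$$M_t=1+\mathbb E[\Psi_T(\Lambda+\iota_T+h_1T)|\mathcal F_t]$$
is well defined. By Lemma 1 and (11), $X_t=\Psi_t^{-1}(M_t)-\iota_t-h_1t$ is a majorant. ∎

## 7. Proof of Theorem 4

The implication $1\Rightarrow2$ follows from the majorants above, with $\check X=0$. The implication $2\Rightarrow3$ is trivial. It remains to construct counterexamples.

A *supersolution* is a continuous process $Y\ge0$ with $dY\le-f(Y,Z)dt+ZdB$. The solutions in statements 2 and 3 are supersolutions. In case (c) we replace $Y$ by $e^{\beta t}Y$, so that $\beta=0$ and $\gamma$ becomes the function $\gamma e^{-(p-1)\beta t}$.

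In each case write $f=\beta|y|+h(|z|)$. For a supersolution, $Y$ and $e^{\beta t}Y$ are supermartingales. So is $G(Y)$, where $G(x)=e^{\gamma x}$ in case (a) and $G(x)=x$ otherwise.

### 7.1. Comparison and gluing

**Lemma 3.** *Let $\delta$ be deterministic and $\tau\in[\delta,T]$ a stopping time. Suppose that $0\le\hat Y\le c$ and*
$$d\hat Y=-(\beta\hat Y+h(\sigma))dt+\sigma\,dB^1\quad\text{on }[\delta,\tau],\tag{14}$$
*where $\sigma\ge0$, and $\sigma$ is bounded in case (b). If a supersolution satisfies $Y_\tau\ge\hat Y_\tau$ on $E\in\mathcal F_\delta$, then $Y_\delta\ge\hat Y_\delta$ on $E$.*

*Proof.* Itô's formula for $(c-\hat Y)^2$ gives, for all stopping times $\tau'\in[\delta,\tau]$,
$$\mathbb E\Big[\int_{\tau'}^\tau\sigma^2dt\,\Big|\,\mathcal F_{\tau'}\Big]\le c^2.\tag{15}$$
For each $\epsilon>0$ there is a process $\pi$ with $|\pi|\le c_\epsilon(1+\sigma)$ and
$$h(|Z|)-h(\sigma)\ge\pi\cdot(Z-\sigma e_1)-\epsilon.$$
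In cases (a) and (c), convexity allows $\pi=h'(\sigma)e_1$ and $\epsilon=0$. In case (b), use $h\ge0$ and uniform continuity of $h$ on compact sets.

By (15), $\int\pi 1_{[\delta,\tau]}dB$ is a BMO martingale. Its stochastic exponential therefore defines an equivalent probability $\mathbb Q$ [Ka]. Since $Y-\hat Y$ is bounded below, Girsanov's theorem and Fatou's lemma give
$$e^{\beta\delta}(Y_\delta-\hat Y_\delta)\ge\mathbb E_{\mathbb Q}\big[e^{\beta\tau}(Y_\tau-\hat Y_\tau)\,\big|\,\mathcal F_\delta\big]-\epsilon Te^{\beta T}.\tag{16}$$
Let $\epsilon\to0$. ∎

**Gluing.** Let $T>\delta_1>\delta_2>\dots>0$, and let $p_n\ge0$ satisfy $\sum p_n\le\frac12$. Choose events $O_n\in\sigma(B_{\delta_n}-B_{\delta_{n+1}})$ of probability $p_n$. Put $E_n=O_n\setminus\bigcup_{i>n}O_i$. The events $E_n\in\mathcal F_{\delta_n}$ are disjoint, and $p_n/2\le\mathbb P(E_n)\le p_n$.

Suppose a supersolution satisfies $Y_{\delta_n}\ge x_n$ on $E_n$ for all $n$. Optional stopping, at the time equal to $\delta_n$ on $E_n$ and to $T$ elsewhere, gives
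$$\sum_np_nG(x_n)\le2G(Y_0)<\infty.\tag{17}$$

### 7.2. Terminal values with two outcomes

**Lemma 4.** *Consider case (a), or case (b) with $J(\infty)=\infty$. There is $c_1\ge1$ with the following property. For each $x>0$, all $y\ge y_0(x)$ and all $0<\delta\le\delta_0(x,y)$, there is an event $\mathcal A\in\mathcal F_T$, independent of $\mathcal F_\delta$, such that:*

- *$\mathbb P(\mathcal A)\le c_1G(x)/\Upsilon(y)$;*
- *if $E\in\mathcal F_\delta$ and a supersolution satisfies $Y_T\ge y1_{E\cap\mathcal A}$, then $Y_\delta\ge x$ on $E$.*

*Proof in case (a).* Let $y\ge2x$. Put
$$b_t=\frac{\kappa+\beta T}{\gamma\beta(T-t)},\qquad\Delta_t=ye^{\beta(T-t)}-\hat Y_t,\qquad\sigma_t=\frac{2\beta}R(\Delta_t+b_t).$$
Solve (14) from $\hat Y_\delta=x$ until the time $\tau$ at which $\hat Y$ or $\Delta$ vanishes. The coefficients are smooth for $t<T$. Estimate (15), applied up to $\tau\wedge t$ with $t\uparrow T$, gives $\tau<T$ a.s., because $\int^Tb_t^2dt=\infty$.

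Let $\mathcal A=\{\Delta_\tau=0\}$. If $Y_T\ge y1_{E\cap\mathcal A}$, the supermartingale property of $e^{\beta t}Y$ gives $Y_\tau\ge\hat Y_\tau$ on $E$. Lemma 3 proves the second assertion.

For the first, note that
$$d\Delta=\big(-\beta\Delta+R\sigma+\tfrac\gamma2\sigma^2\big)dt-\sigma dB^1,\qquad\tfrac12\kappa\sigma^2=\beta(\Delta+b)^2.$$
By Itô's formula, the drift of $\mathcal V=e^{-\gamma\Delta}(1+\Delta/b)^{-\kappa}$, divided by $\mathcal V$, equals
$$\frac{\kappa\Delta}{(T-t)(\Delta+b)}-\beta b\Big(\gamma+\frac\kappa{\Delta+b}\Big)+\beta\ \le\ \frac\kappa{T-t}-\beta\gamma b+\beta\ \le\ 0.$$
Hence $\mathbb P(\mathcal A)\le\mathcal V_\delta$. As $\delta\to0$, this bound tends to
$$e^{\gamma x}\exp(-\gamma e^{\beta T}y)\big(1+(e^{\beta T}y-x)/b_0\big)^{-\kappa}\le\mathrm{const}\cdot G(x)/\Upsilon(y).$$

*Proof in case (b).* Here $k>0$ everywhere. Let $r(v)\ge1$ be the smallest maximizer in the definition of $k(v)$. Then $-2/r(v)^2$ is a subgradient of $k$ at $v$. So $r$ is nondecreasing and $k'=-2/r^2$ a.e.

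Put $\lambda=\sqrt{J(y)/T}$, which tends to $\infty$ with $y$. Let $\sigma(u)=r(\lambda u)$ on $[0,y]$, extended by constants. The coefficients of (14) are bounded and measurable, and $\sigma\ge1$ has bounded variation. By Nakao's pathwise uniqueness theorem [Na] and the Yamada–Watanabe theorem, (14) has a strong solution from $\hat Y_\delta=x$. Take $\delta\le\min(1/\lambda,T/3)$. Let $\tau$ be the minimum of $T-\delta$ and the exit time from $(0,y)$.

Since $h(\sigma(u))=\lambda u+\frac12\sigma(u)^2k(\lambda u)$, the generator of $\hat Y$ is, for a.e. $u$,
$$\mathcal Ls=\tfrac12\sigma^2\big(s''-[k(\lambda u)-\lambda uk'(\lambda u)]s'\big).$$
Define $s_1,s_2$, vanishing at $0$, by
$$s_1'(u)=\exp\big(2J(\lambda u)/\lambda-uk(\lambda u)\big),\qquad s_2'(u)=\exp\big(uk(\lambda u)\big).$$
These derivatives are Lipschitz on $[0,y]$, so Itô's formula applies to $s_i(\hat Y)$. Using $0\le uk(\lambda u)\le\gamma^2/(2\lambda)$, we get
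$$\mathcal Ls_1=0,\qquad u\le s_2(u)\le ue^{\gamma^2/(2\lambda)},\qquad\mathcal Ls_2=-2\lambda us_2'\le-(2\lambda-\gamma^2)s_2.$$

For fixed $x$ and large $y$, we have $s_1(x),s_2(x)\le2x$, because $J$ grows at most logarithmically. Integrating $s_1'$ over $[y/2,y]$ gives $s_1(y)\ge\frac y4e^{2\lambda T}$. Optional stopping now yields
$$y\,\mathbb P(\hat Y_\tau=y)\le8xe^{-2\lambda T},\qquad\mathbb E[\hat Y_\tau;\tau=T-\delta]\le2xe^{-(2\lambda-\gamma^2)(T-2\delta)}.$$
Thus $\mathbb E\hat Y_\tau\le c_1xe^{-2\lambda T}=c_1xy/\Upsilon(y)$, with $c_1=8+2e^{\gamma^2T+4}$.

Let $\mathsf U$ be a uniform variable on $(0,1)$ that is a function of $B_T-B_{T-\delta}$. Put $\mathcal A=\{\mathsf U\le\hat Y_\tau/y\}$. Then $y\,\mathbb P(\mathcal A|\mathcal F_\tau)=\hat Y_\tau$, which gives the first assertion. It also gives $Y_\tau\ge\hat Y_\tau$ on $E$, so Lemma 3 gives the second. ∎

### 7.3. The implication $3\Rightarrow1$ in cases (a) and (b)

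In case (b) with $J(\infty)<\infty$, we have $\Upsilon(y)\asymp y$, and $\mathbb E\xi\le Y_0$ proves the claim. Otherwise Lemma 4 applies.

Suppose $\int\Upsilon d\mu=\infty$. Put $y_n=\Upsilon^{-1}(2^n)$ and $m_n=2^n\mu([y_n,y_{n+1}))$, so that $\sum m_n=\infty$. For $i\ge1$ let $x^{(i)}=G^{-1}(2^{i+1})$. Choose disjoint finite sets of indices $\mathcal I_i$, and numbers $m_n'\in[0,m_n]$, such that
$$y_n\ge y_0(x^{(i)})\ \text{ for }n\in\mathcal I_i,\qquad\sum_{n\in\mathcal I_i}m_n'=1.$$
For $n\in\mathcal I_i$ put $x_n=x^{(i)}$ and $p_n=m_n'/(c_12^{i+1})$. Discard all other indices. Then $\sum p_n\le\frac12$ and $\sum p_nG(x_n)=\infty$.

Choose strictly decreasing $\delta_n\le\delta_0(x_n,y_n)$. Take $\mathcal A_n$ from Lemma 4 and $E_n$ from the gluing construction. The variable $\xi_0=\sum y_n1_{E_n\cap\mathcal A_n}$ satisfies
$$\mathbb P(\xi_0=y_n)\le p_nc_1G(x_n)2^{-n}\le\mu([y_n,y_{n+1})).$$
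So its law is stochastically dominated by $\mu$.

Since $\xi_0$ is discrete and $\mathcal F_T$ is atomless, $\xi_0$ equals its quantile function evaluated at some $\mathcal F_T$-measurable uniform variable. Evaluating the quantile function of $\mu$ at the same variable gives $\xi\ge\xi_0$ with law $\mu$. A supersolution with terminal value $\xi$ would satisfy $Y_{\delta_n}\ge x_n$ on $E_n$, contradicting (17).

### 7.4. Case (c)

Let $\Psi$ be the field of Section 5, which is now deterministic. After our rescaling, the hypothesis reads $\tilde\Upsilon=o(\Psi_T)$.

Fix $x>1$ and $\delta\in(0,T)$. Solve (14) from $\hat Y_\delta=x$, with $\sigma$ the maximizer in (10). Stop at the minimum $\tau$ of $T$ and the hitting time of $1$. The coefficients are smooth, and there is no explosion because $\hat Y$ is a positive local supermartingale. By (10), $\Psi_t(\hat Y_t)$ is a nonnegative local martingale. Hence $\xi^{x,\delta}=\hat Y_\tau$, which is independent of $\mathcal F_\delta$, satisfies
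$$\mathbb E\Psi_T(\xi^{x,\delta})\le\Psi_T(1)+\Psi_\delta(x).\tag{18}$$

We claim that if a supersolution satisfies $Y_T\ge\xi^{x,\delta}$ on $E\in\mathcal F_\delta$, then $Y_\delta\ge x$ on $E$. First, $Y_\tau\ge\hat Y_\tau$ on $E$ by the supermartingale property. Let $\tau_n$ be the minimum of $\tau$ and the hitting time of $n>x$. Use (16) at $\tau_n$, with $\epsilon=0$.

Under the corresponding $\mathbb Q$, the drift of $\hat Y$ is $\gamma\sigma^p/q$. Since $H(s)<s$ in Lemma 2, we have $\sigma^p\le c_\delta\hat Y$. Gronwall's lemma then gives $\mathbb E_{\mathbb Q}[\hat Y_{\tau_n}^2|\mathcal F_\delta]\le c$, with $c$ independent of $n$. So, on $E$,
$$Y_\delta-x\ge-n\,\mathbb Q(\hat Y_{\tau_n}=n|\mathcal F_\delta)\ge-c/n.$$
Letting $n\to\infty$ proves the claim.

Choose $b_n\ge1$ with $\tilde\Upsilon\le b_n+2^{-n}\Psi_T$. Put $x_n=2^{n+1}b_n$ and $p_n=1/x_n$. Since $\Psi_0(x)=x$, we can choose strictly decreasing $\delta_n$ with $\Psi_{\delta_n}(x_n)\le2x_n$. Let $\xi=\sum1_{E_n}\xi^{x_n,\delta_n}$. By (18),
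$$\mathbb E\tilde\Upsilon(\xi)\le\tilde\Upsilon(0)+\sum_np_n\big(b_n+2^{-n}(\Psi_T(1)+2x_n)\big)<\infty.$$
But $\sum p_nx_n=\infty$. By the claim and (17), no supersolution has terminal value $\xi$. This completes the proof of Theorem 4. ∎

### 7.5. Proof of Corollary 2

(i) By Theorem 4, every integrable $\xi\ge0$ is admissible exactly when $J(\infty)<\infty$. Put $\Sigma=\sum_{i\ge0}4^{-i}h(2^i)^2$. This sum is finite exactly when the stated integral is.

From $k(v)\le\sum_i2\cdot4^{-i}(h(2^{i+1})-v)^+$ we get $J(\infty)\le4\Sigma$. Conversely, let $i(v)\le\infty$ be the first $i$ with $h(2^i)>v$. Then $k(v/2)\ge v4^{-i(v)}$, and
$$\Sigma=\int_0^\infty2v\sum_{i\ge i(v)}4^{-i}\,dv\le\frac83\int_0^\infty k(v/2)\,dv=\frac{16}3J(\infty).$$

(ii) The inequality $h(r)>v$ forces $r>v/\gamma$. Hence $k(v)\le\frac{\gamma^2}{2v}(\ln(v/\gamma))^{-2\lambda}$ for large $v$. Testing with $r=2v(\ln v)^\lambda/\gamma$ gives a matching lower bound, so
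$$k(v)=\frac{\gamma^2}{2v(\ln v)^{2\lambda}}\Big(1+O\Big(\frac{\ln\ln v}{\ln v}\Big)\Big).$$
The error term is integrable at infinity. Thus $J(y)$ equals $\frac{\gamma^2}{2(1-2\lambda)}(\ln y)^{1-2\lambda}+O(1)$ if $\lambda<\frac12$, and $\frac{\gamma^2}2\ln\ln y+O(1)$ if $\lambda=\frac12$. ∎

## References

- [Ba] K. Bahlali, *Solving unbounded quadratic BSDEs by a domination method*, arXiv:1903.11325.
- [BH] P. Briand, Y. Hu, *BSDE with quadratic growth and unbounded terminal value*, Probab. Theory Related Fields 136 (2006).
- [EH] E. H. Essaky, M. Hassani, *General existence results for reflected BSDE and BSDE*, Bull. Sci. Math. 135 (2011); arXiv:0809.1353.
- [EH2] E. H. Essaky, M. Hassani, *Generalized BSDE with 2-reflecting barriers and stochastic quadratic growth*, J. Differential Equations 254 (2013).
- [FH1] S. Fan, Y. Hu, *Existence and uniqueness of solution to scalar BSDEs with $L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal values: the critical case*, Electron. Commun. Probab. 24 (2019).
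- [FH2] S. Fan, Y. Hu, *Well-posedness of scalar BSDEs with sub-quadratic generators and related PDEs*, Stochastic Process. Appl. 131 (2021).
- [FHT1] S. Fan, Y. Hu, S. Tang, *1D nonlinear backward stochastic differential equations: a unified theory and applications*, arXiv:2309.06233.
- [FHT2] S. Fan, Y. Hu, S. Tang, *Scalar BSDEs of iterated-logarithmically sublinear generators with integrable terminal values*, arXiv:2307.11300.
- [HT] Y. Hu, S. Tang, *Existence of solution to scalar BSDEs with weakly $L^{1+}$-integrable terminal values*, arXiv:1704.05212.
- [JF] H. Ji, S. Fan, *Solvability of one-dimensional sub-quadratic BSDEs with unbounded stochastic coefficients*, arXiv:2611.30525.
- [Ka] N. Kazamaki, *Continuous Exponential Martingales and BMO*, Lecture Notes in Math. 1579, Springer, 1994.
- [Na] S. Nakao, *On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations*, Osaka J. Math. 9 (1972).
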